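\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cs}{\operatorname{cs}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Linear Equations along Geodesics and Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Theorems of Obata, Tashiro and Innami describe the complete
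  Riemannian manifolds that carry a non--constant function satisfying
  one fixed linear differential equation of second order along all
  geodesics. We consider equations of arbitrary order with constant
  coefficients and without non--zero purely imaginary characteristic
  roots. We prove that the universal covering of a closed Riemannian
  manifold carries a non--constant solution of such an equation if and
  only if it either has a Euclidean factor or is a rank one symmetric
  space of non--compact type. No assumption on the curvature is made.

  Without a compact quotient there are many more examples. In order
  three we determine all complete manifolds that occur. We also show
  that on a Hadamard manifold a function which is a polynomial of any
  fixed degree along geodesics depends only on the Euclidean factor.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

The existence of a single solution of an overdetermined equation can
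determine a Riemannian metric. The model result is Obata's theorem
\cite{obata}: a complete manifold with a non--constant solution of
$\nabla^2f=-fg$ is the round sphere. Tashiro \cite{tashiro} treated the
equations $\nabla^2f=(cf+c')g$ for all signs of $c$, see also
\cite{kanai}, and the case $\nabla^2f=0$ is the splitting theorem for
affine functions, see Innami \cite{innami}. Each of these equations
says that the restriction of $f$ to every unit speed geodesic solves
one and the same ordinary differential equation of second order.

There are two ways of passing to higher order. One may prescribe a
full covariant derivative of $f$. This was done by Tanno \cite{tanno}
in order three and by Gallot \cite{gallot} in all orders, and it leads
to further characterisations of the sphere. Alternatively, one may
retain the description by geodesics. Given a real polynomial $P$, one
then requires
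\begin{equation}\label{main-eq}
  P(\tfrac{d}{dt})(f\circ\ga)=0
  \quad\text{for every unit speed geodesic }\ga .
\end{equation}
This constrains only the totally symmetric parts of the covariant
derivatives, and from order three on it is a strictly weaker condition.
It is also the version that applies to all rank one symmetric spaces,
each of which carries solutions of an equation $f'''=cf'$, compare with
\cite{tanno}. Other extensions of Obata's theorem keep the order equal
to two, and either allow the Hessian to have two eigenvalues
\cite{ranjan-santhanam} or make the equation non--linear \cite{wu-ye}.

We study the problem of determining the complete manifolds on which
\eqref{main-eq} has a non--constant solution. We do this on the
Euclidean and hyperbolic side, where $P$ has no non--zero purely
imaginary root. As far as we know, no classification was available
there in any order above two, even for functions which are quadratic
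polynomials along geodesics.

Our main result is Theorem \ref{thm:main}, which solves the problem in
all orders for universal coverings of closed manifolds. A solution of
exponential growth forces the manifold to be a rank one symmetric space
of non--compact type, and polynomial solutions come from the Euclidean
de Rham factor. The proof uses the fact that the leading coefficient of
a solution along a geodesic is a polynomial of bounded degree in the
initial direction. The leading coefficients define a family of norms on
the space of solutions, and recurrence shows that these norms reproduce
the Riemannian distance exactly. Bernstein's inequality then converts
the bound on the degree into uniform hyperbolicity of the geodesic
flow, and the leading coefficients turn out to be smooth defining
functions for its stable foliation. At this point we can apply the
theorems of Benoist--Foulon--Labourie \cite{BFL} and
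Besson--Courtois--Gallot \cite{BCG}. This last step is the one familiar
from the theory of harmonic manifolds, see
\cite{foulon-labourie,knieper}.

In Section \ref{3} we drop the compact quotient. For Hadamard
manifolds, Innami's theorem remains true for polynomials of every
degree, see Theorem \ref{thm:hadamard}. For general complete manifolds
it already fails in degree two. Theorem \ref{thm:three} lists all
complete manifolds which carry a non--constant solution of $f'''=cf'$
with $c\geq 0$, and this covers all of our equations of order at most
three. The list consists of metrics on Euclidean vector bundles,
metrics built from a pair of Poisson commuting quadratic forms, and one
family of warped products.

Two parts of the general problem are not settled here. We do not treat
oscillating solutions, which correspond to the spherical side, and in
order four and higher we need either a compact quotient or, for
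polynomials, non--positive curvature.

\section{Solutions on universal coverings}\label{2}

Throughout, $M$ is a connected, complete, smooth Riemannian manifold of
dimension $n\geq 2$, with distance $d$ and unit tangent bundle $SM$. We
write $\ga_v$ for the geodesic with initial vector $v$, $\ph_t$ for the
geodesic flow on $SM$, and $X$ for its generator.

\subsection{$P$--functions and their leading terms}\label{2.1}

\begin{definition}
  Let $P$ be a real polynomial of degree $m+1$. A
  \textit{$P$--function} is a smooth function $f:M\to\R$ which
  satisfies \eqref{main-eq}. We denote the space of $P$--functions by
  $E$. For $P(t)=t^{j+1}$ we say that $f$ is \textit{polynomial of
    degree at most $j$ along geodesics}.
\end{definition}

For $f\in E$, the function $f\circ\ga_v$ is determined by the numbers
$X^if(v)=\nabla^if(v,\dots,v)$ with $i\leq m$. Since the exponential
map is onto, $f$ is determined by its $m$--jet in any point. So $E$ is
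finite dimensional, and a $P$--function which vanishes on an open set
is zero. Solving the ordinary differential equation gives
\begin{equation}\label{expansion}
  f(\ga_v(t))=\sum_{\la,i}t^ie^{\la t}F^f_{\la,i}(v),
\end{equation}
where $\la$ runs through the complex roots of $P$. Each $F^f_{\la,i}$
is a linear combination with constant coefficients of
$f,Xf,\dots,X^mf$. Hence it is smooth on $SM$, and \textit{its
  restriction to each sphere $S_xM$ is a polynomial of degree at most
  $m$}.

Suppose that $E\neq0$. We say that $(\la,i)$ \textit{occurs} if
$F^f_{\la,i}$ does not vanish identically for some $f\in E$. Replacing
$v$ by $-v$ shows that $(-\la,i)$ then occurs as well. Let $k\geq0$ be
the largest value of $\Re\la$ that occurs, let $j$ be the largest $i$
that occurs together with $\Re\la=k$, and put $\psi(t):=t^je^{kt}$. Let
$\Lambda$ be the set of roots with real part $k$. The \textit{leading
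  term} of $f$ is the map
\[
F^f:=(F^f_{\la,j})_{\la\in\Lambda}:SM\to\C^\Lambda .
\]
On $\C^\Lambda$ we use the norm $|z|:=\sup_t|\sum_\la z_\la
e^{it\Im\la}|$. By almost periodicity the supremum equals the limit
superior for $t\to\infty$. By maximality of $j$, we have
$F^f_{\la,j}(\ph_tv)=e^{\la t}F^f_{\la,j}(v)$ for $\la\in\Lambda$. Thus
\begin{equation}\label{leading}
  |F^f(\ph_tv)|=e^{kt}|F^f(v)|,\qquad
  |F^f(v)|=\limsup_{t\to\infty}\frac{|f(\ga_v(t))|}{\psi(t)} .
\end{equation}

\subsection{Asymptotic norms}\label{2.2}
Assume that $(k,j)\neq(0,0)$, so $\psi$ increases to infinity. Then $E$
contains an unbounded function and $M$ is non--compact. For $x\in M$ we
define a seminorm on $E$ by
\[
\|f\|_x:=\max_{v\in S_xM}|F^f(v)|.
\]

\begin{lemma}\label{lem:norms}
  (1) For all $x,y\in M$ and $f\in E$ we have $\|f\|_y\leq
  e^{kd(x,y)}\|f\|_x$.

  (2) The vectors $v$ such that $F^f(v)\neq0$ for some $f\in E$ form a
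  dense open subset of $SM$.

  (3) If the isometry group of $M$ acts cocompactly, then $|\nabla
  f(\ga(t))|=O(\psi(t))$ as $t\to\infty$ for each $f\in E$ and each
  unit speed geodesic $\ga$.
\end{lemma}
\begin{proof}
  (1) We claim that
  \begin{equation}\label{limsup}
    \|f\|_x=\limsup_{z\to\infty}\frac{|f(z)|}{\psi(d(x,z))} .
  \end{equation}
  Joining $x$ to $z$ by a minimising geodesic and using
  \eqref{expansion}, which is uniform in $v\in S_xM$, we see that the
  right hand side is at most $\|f\|_x$. Conversely, suppose that
  $F^f(v)\neq0$ and choose $t_i\to\infty$ realising the limit superior
  in \eqref{leading}. Then $|f(\ga_v(t_i))|\to\infty$, so the points
  $\ga_v(t_i)$ go to infinity. Their distance from $x$ is at most
  $t_i$, and \eqref{limsup} follows. Since $\psi(t+c)/\psi(t)\to
  e^{kc}$, the triangle inequality now gives (1).

  (2) By (1), the null space of $\|\ \|_x$ does not depend on $x$, and
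  by definition of $(k,j)$ it is not all of $E$. For $f$ outside of
  this null space, $F^f$ restricts to a non--zero polynomial on each
  sphere $S_xM$, so its zero set is nowhere dense.

  (3) Take a compact set $K$ with non--empty interior whose images
  under isometries cover $M$. Then $\sup_K|f|$ is a norm on $E$, so
  $\sup_K|\nabla f|\leq C\sup_K|f|$. Isometries preserve $E$, and hence
  $|\nabla f(y)|$ is at most $C$ times the supremum of $|f|$ over the
  ball of radius $\operatorname{diam}K$ around $y$. Now apply
  \eqref{limsup}.
\end{proof}

So the $\|\ \|_x$ descend to norms on a fixed non--zero quotient of
$E$. They depend continuously on $x$ and are permuted by the isometries
of $M$.

\subsection{Anosov geodesic flows}\label{2.3}
Let $M$ be the universal covering of a closed manifold $M_0$ without
conjugate points. Then $d$ is smooth away from the diagonal. For $v\in
S_xM$ and $s,t>0$ we denote by $Q_{s,t}(v)$ the restriction to
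$v^\perp$ of the Hessian in $x$ of the function
\[
y\mapsto d(\ga_v(-s),y)+d(y,\ga_v(t)).
\]
As $s,t\to\infty$, these forms converge to a form $Q_\infty(v)\geq0$.
It is the difference of the two symmetric endomorphisms of $v^\perp$
whose graphs are the Green subspaces $E^u_v,E^s_v\subset T_vSM$, see
\cite{green,eberlein}. Being a graph, $E^s_v$ satisfies
\begin{equation}\label{decomp}
  T_vSM=E^s_v\oplus\R X\oplus T_v(S_xM).
\end{equation}
We need two known results.

\begin{proposition}\label{prop:known}
  (1) If $M_0$ has no conjugate points and $Q_\infty(v)$ is positive
  definite for all $v$, then the geodesic flow of $M_0$ is Anosov, with
  stable bundle $E^s$ and unstable bundle $E^u$.

  (2) If the geodesic flow of a closed Riemannian manifold $M_0$ is
  Anosov and its stable and unstable bundles are of class $C^\infty$,
  then $M_0$ is a locally symmetric space of negative curvature.
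\end{proposition}

Part (1) is Eberlein's criterion \cite{eberlein}. In part (2), the flow
is smoothly conjugate to the geodesic flow of a negatively curved
locally symmetric space by \cite{BFL}. The two manifolds are then
isometric by \cite{BCG} for $n\geq3$ and by \cite{croke} for $n=2$. See
\cite{knieper} for this combination of results in the setting of Anosov
geodesic flows.

\subsection{The case of exponential growth}\label{2.4}
In this subsection $M$ is the universal covering of an arbitrary closed
Riemannian manifold $M_0$, and we assume that $k>0$. We first show that
the estimate in part (1) of Lemma \ref{lem:norms} is sharp along every
geodesic. Put
\[
N(x,y):=\max\{\|f\|_y:\|f\|_x\leq1\}.
\]

\begin{lemma}\label{lem:exact}
  For all $v\in SM$ and $t\geq0$ we have
  $N(\ga_v(0),\ga_v(t))=e^{kt}$. In particular, all geodesics of $M$
  are minimising, and $M_0$ has no conjugate points.
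\end{lemma}
\begin{proof}
  The function $\delta(v,t):=kt-\log N(\ga_v(0),\ga_v(t))$ is
  continuous and descends to $SM_0\times[0,\infty)$. By Lemma
  \ref{lem:norms},
  \[
  \delta(v,t)\geq k\bigl(t-d(\ga_v(0),\ga_v(t))\bigr)\geq0,
  \]
  so it suffices to prove that $\delta=0$. From $N(x,z)\leq
  N(x,y)N(y,z)$ we get
  \begin{equation}\label{superadd}
    \delta(v,s+t)\geq\delta(v,s)+\delta(\ph_sv,t).
  \end{equation}
  If $F^f(v)\neq0$, then $\|f\|_{\ga_v(t)}\geq e^{kt}|F^f(v)|$ by
  \eqref{leading}, so $\delta(v,t)$ is bounded in $t$.

  Now suppose that $\delta\neq0$. Then there are $T,\eta>0$ and a
  non--empty open set $O\subset SM_0$ such that $\delta(v,T)>\eta$ for
  $v\in O$. By part (2) of Lemma \ref{lem:norms} and Poincar\'e
  recurrence, we can choose $v\in O$ such that $\delta(v,t)$ is bounded
  in $t$ and $\ph_tv$ returns to $O$ at arbitrarily large times.
  Applying \eqref{superadd} to return times which are at least $T$
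  apart, we see that $\delta(v,t)$ is unbounded, a contradiction.
\end{proof}

Next, we attach to each direction a polynomial which has its maximum in
that direction. For orthonormal vectors $v,e\in T_xM$ we write
$v_\theta:=\cos\theta\,v+\sin\theta\,e$.

\begin{lemma}\label{lem:peak}
  Let $v\in S_xM$ and $s>0$. Then there are $f\in E$ and a real linear
  functional $\mu$ on $\C^\Lambda$ such that $\si:=\mu\circ
  F^f:SM\to\R$ has the following properties.

  (1) $|\si|\leq1$ on $S_xM$, $\si(v)=1$, and $X\si(v)=k$.

  (2) For each unit vector $e\perp v$ and all $t,\tau>0$, we have
  \[
  \tfrac{d^2}{d\theta^2}\big|_{\theta=0}\,\si(v_\theta)\leq
  k\bigl(\tau^2Q_{s,t}(v)(e,e)-2\tau\bigr).
  \]
\end{lemma}
\begin{proof}
  Put $y:=\ga_v(-s)$. By Lemma \ref{lem:exact}, there is $f\in E$ with
  $\|f\|_x=1$ and $\|f\|_y=e^{-ks}$. For $u\in S_xM$ and $t>0$, Lemma
  \ref{lem:norms} gives
  \[
  e^{kt}|F^f(u)|\leq\|f\|_{\ga_u(t)}\leq e^{kd(y,\ga_u(t))}e^{-ks},
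  \]
  and thus
  \begin{equation}\label{corner}
    |F^f(u)|\leq\exp\bigl(k\,(d(y,\ga_u(t))-s-t)\bigr).
  \end{equation}
  For $u\neq v$, the broken geodesic from $y$ via $x$ to $\ga_u(t)$ is
  not minimising, so the right hand side is less than one. Since
  $\|f\|_x=1$, we conclude that $|F^f(v)|=1$. Choose $\mu$ of norm one
  with $\mu(F^f(v))=1$. By \eqref{leading} we have $\si(\ph_tv)\leq
  e^{kt}$ for all $t\in\R$, with equality for $t=0$. Hence $X\si(v)=k$,
  and (1) holds.

  For (2), put $x_\theta:=\exp_x(\theta\tau e)$. The gradient in $x$ of
  the distance from $y$ is $v$, and that of the distance from
  $\ga_{v_\theta}(t)$ is $-v_\theta$. Taylor expansion therefore gives
  \[
  d(y,x_\theta)+d(x_\theta,\ga_{v_\theta}(t))=s+t-\tau\theta^2
  +\tfrac12\tau^2\theta^2Q_{s,t}(v)(e,e)+O(\theta^3).
  \]
  The left hand side is at least $d(y,\ga_{v_\theta}(t))$. Inserting
  this into \eqref{corner} and using $\si(v)=1$, we obtain (2).
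\end{proof}

The function $\theta\mapsto\si(v_\theta)$ is a trigonometric polynomial
of degree at most $m$, and it is bounded by one. By Bernstein's
inequality,
\begin{equation}\label{bernstein}
  \bigl|\tfrac{d^i}{d\theta^i}\si(v_\theta)\bigr|\leq m^i
  \quad\text{for all }i\text{ and }\theta .
\end{equation}
We use this twice, with $i=2$ and with $i=3$.

\begin{proposition}\label{prop:anosov}
  The geodesic flow of $M_0$ is Anosov, and its stable and unstable
  bundles are smooth.
\end{proposition}
\begin{proof}
  By part (2) of Lemma \ref{lem:peak} and \eqref{bernstein}, we have
  \[
  -m^2\leq k\bigl(\tau^2Q_{s,t}(v)(e,e)-2\tau\bigr).
  \]
  Taking $\tau=m^2/k$ gives $Q_{s,t}(v)(e,e)\geq k/m^2$ for all $s$,
  $t$, $v$ and $e$. So $Q_\infty$ is positive definite, and the flow is
  Anosov by Proposition \ref{prop:known}.

  Now view the leading terms as one smooth map $F:SM\to
  L(E,\C^\Lambda)$. We claim that $\ker(T_vF)=E^s_v$ for all $v$. Then
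  $F$ has constant rank and $E^s$ is smooth. The map $v\mapsto-v$
  exchanges $E^s$ and $E^u$, so the claim completes the proof.

  Let $\xi\in E^s_v$ and let $J$ be the corresponding Jacobi field
  along $\ga_v$. Differentiating \eqref{expansion} in the direction
  $\xi$ gives
  \[
  \langle\nabla f,J\rangle(t)=\sum_{\la,i}t^ie^{\la t}\,dF^f_{\la,i}(\xi).
  \]
  Since $J(t)\to0$, the left hand side is $o(\psi(t))$ by part (3) of
  Lemma \ref{lem:norms}. Hence $dF^f(\xi)=0$ for all $f$, so
  $E^s_v\subset\ker(T_vF)$.

  In view of \eqref{decomp}, it remains to consider elements of the
  kernel of the form $aX+e$ with $e\in T_v(S_xM)=v^\perp$. The function
  $\si$ attached to $v$ factors through $F$, and $d\si(aX+e)=ak$ by
  part (1) of Lemma \ref{lem:peak}. So $a=0$, and if $e\neq 0$ we may
  assume that it is a unit vector. By compactness there is a constant
  $C$ such that $Q_{1,1}\leq C$ on unit vectors. For small
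  $\theta_0>0$, let $\si_0$ be the function that Lemma \ref{lem:peak}
  attaches to $v_{\theta_0}$ and $s=1$, and put
  $h(\theta):=\si_0(v_\theta)$. Then $h'(0)=0$, since $T_vF(e)=0$, and
  $h'(\theta_0)=0$, since $h$ has a maximum there. Thus $h''$ has a
  zero in $(0,\theta_0)$, and \eqref{bernstein} gives
  $|h''(\theta_0)|\leq m^3\theta_0$. On the other hand, part (2) of
  Lemma \ref{lem:peak} with $t=1$ and $\tau=1/C$ gives
  $h''(\theta_0)\leq-k/C$. For small $\theta_0$ this is a
  contradiction.
\end{proof}

\subsection{The rigidity theorem}\label{2.5}

\begin{theorem}\label{thm:main}
  Let $M$ be the universal covering of a closed Riemannian manifold of
  dimension $n\geq2$. Write $M=\R^a\times M'$, where $\R^a$ is the
  Euclidean de Rham factor.

  (1) Suppose that for some $P$ there is a $P$--function on $M$ which
  is not bounded by a polynomial in the distance from a point. Then $M$
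  is a rank one symmetric space of non--compact type.

  (2) The functions on $M$ which are polynomial of bounded degree along
  geodesics are exactly the polynomials on $\R^a$.

  (3) There is a polynomial $P$ without non--zero purely imaginary
  roots for which $M$ carries a non--constant $P$--function if and only
  if either $a>0$ or $M$ is a rank one symmetric space of non--compact
  type.
\end{theorem}
\begin{proof}
  (1) If $k=0$, then \eqref{expansion} bounds all $P$--functions
  polynomially. So $k>0$, and the result follows from Proposition
  \ref{prop:anosov} and part (2) of Proposition \ref{prop:known}.

  (2) Isometries of $M$ respect the splitting, so the isometry group of
  $M'$ acts cocompactly. Suppose that $M'$ carries a non--constant
  function which is polynomial along geodesics, and let $j\geq1$ be the
  smallest possible degree. Apply Section \ref{2.2} to $M'$ and
  $P(t)=t^{j+1}$. Here $k=0$, so by Lemma \ref{lem:norms} the seminorm
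  $\|f\|:=\|f\|_x$ is independent of $x$, and hence is invariant under
  isometries. By minimality of $j$, its null space consists of the
  constants. Thus on any compact set we have an estimate $|\nabla
  f|\leq C\|f\|$ for all $f\in E$, and by invariance such an estimate
  holds on all of $M'$. So each $f\in E$ is Lipschitz and hence has
  degree at most one along geodesics. Then $\nabla f$ is parallel, and
  since $M'$ has no Euclidean factor, $f$ is constant. This is a
  contradiction.

  Consequently, a function on $M$ which is polynomial along geodesics
  is constant on the slices $\{z\}\times M'$. On $\R^a$ it agrees with
  a Taylor polynomial, as one sees on the lines through the origin. The
  converse is obvious.

  (3) Let $P$ be as stated and let $f$ be a non--constant
  $P$--function. If $k>0$, then we conclude as in (1). If $k=0$, then
  only purely imaginary exponents occur, so only $\la=0$ occurs, and
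  $a>0$ by (2). Conversely, for $a>0$ there are affine functions, and
  for the symmetric spaces we exhibit solutions of $f'''=cf'$ with
  $c>0$ in Section \ref{3.2}.
\end{proof}

\begin{remark}
  The closed quotient entered the proof of (2) only through a cocompact
  group of isometries. In (1), it was also used for recurrence, and
  there a cocompact group is not enough. The Damek--Ricci spaces
  \cite{damek-ricci} are homogeneous and in general not symmetric, and
  we shall see that they carry solutions of exponential growth.
\end{remark}

\section{Examples and further classifications}\label{3}

From now on $M$ need not have a compact quotient. We start with a
description of $P$--functions in terms of Jacobi fields, which replaces
the dynamical arguments of Section \ref{2}.

\subsection{Polynomials on Hadamard manifolds}\label{3.1}
The perpendicular Jacobi fields along a unit speed geodesic $\ga$ form
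a vector space with symplectic form $\om(I,J)=\langle
I',J\rangle-\langle I,J'\rangle$. For a $P$--function $f$, we write
$Z(t)$ for the component of $\nabla f(\ga(t))$ perpendicular to $\ga$.
Let $I_t$ be the Jacobi field such that $I_t(t)=0$ and $I_t'(t)=Z(t)$.
A dot denotes the derivative with respect to the parameter $t$.

\begin{lemma}\label{lem:curve}
  The curve $t\mapsto I_t$ satisfies $P(\frac{d}{dt})I_t=0$, and
  $\om(\dot I_t,I_t)=|Z(t)|^2$.
\end{lemma}
\begin{proof}
  Any perpendicular Jacobi field $J$ comes from a variation through
  unit speed geodesics. Differentiating \eqref{main-eq} in this
  variation shows that $\om(I_t,J)=\langle\nabla f,J\rangle(t)$ is
  annihilated by $P(\frac d{dt})$. Since $\om$ is non--degenerate, the
  first claim follows. Differentiating $I_t(t)=0$ gives $\dot
  I_t(t)=-Z(t)$, and the second claim follows by evaluating $\om$ at
  time $t$.
\end{proof}

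\begin{theorem}\label{thm:hadamard}
  Let $M$ be complete and simply connected with non--positive sectional
  curvature. Then any function which is polynomial of bounded degree
  along geodesics is a polynomial on the Euclidean de Rham factor of
  $M$.
\end{theorem}
\begin{proof}
  Fix a geodesic $\ga$. The parallel perpendicular Jacobi fields span a
  parallel subbundle $\mathcal N$ of $(\ga')^\perp$, which is
  annihilated by the Jacobi operator. So its orthogonal complement is
  parallel and invariant under that operator. Let $\tilde I_t$ be the
  component of $I_t$ in this complement. It is a Jacobi field which
  vanishes at time $t$, and by Lemma \ref{lem:curve} it depends
  polynomially on $t$.

  Suppose that this polynomial is non--zero, with degree $i$ and
  leading coefficient $I$. Then $I$ is the limit of $t^{-i}\tilde I_t$
  both for $t\to\infty$ and for $t\to-\infty$. The function $|\tilde
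  I_t|^2$ is convex, so it is non--increasing on $(-\infty,t]$ and
  non--decreasing on $[t,\infty)$. Hence $|I|$ is constant. From
  \[
  (|I|^2)''=2|I'|^2-2\langle R(I,\ga')\ga',I\rangle
  \]
  we conclude that $I$ is parallel. It thus has values in $\mathcal N$,
  a contradiction. So $\tilde I_t=0$, and $Z(t)\in\mathcal N$ for all
  $t$.

  Now let $x\in M$ and suppose that $w:=\nabla f(x)$ is non--zero. We
  have shown that along every geodesic through $x$ the parallel
  translate $W$ of $w$ is a Jacobi field. Then so is $tW$. Hence for
  each plane $\Pi\subset T_xM$ containing $w$, the derivative of
  $\exp_x|_\Pi$ is given by parallel transport, and $\exp_x|_\Pi$ is an
  isometric immersion. Since $\exp_x$ does not decrease distances, it
  even is an isometric embedding. Therefore each point $\exp_x(v)$ lies
  on a line parallel to $\ga_w$, namely $s\mapsto\exp_x(v+sw)$. By the
  product decomposition of the union of parallel lines, see Theorem
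  II.2.14 of \cite{bridson-haefliger}, $M$ splits off a factor $\R$
  tangent to $w$. So $\nabla f$ is everywhere tangent to the Euclidean
  factor, and we conclude as in Theorem \ref{thm:main}.
\end{proof}

\subsection{Examples in order three}\label{3.2}
By reversing geodesics, a $P$--function also solves the equation
associated to $P(-t)$, and hence the one associated to the greatest
common divisor of $P(t)$ and $P(-t)$. If $\deg P\leq3$, this divides a
polynomial of the form $t^3-ct$. After rescaling the metric, our problem
in order at most three thus reduces to the equation
\begin{equation}\label{third}
  (f\circ\ga)'''=4\ka\,(f\circ\ga)',\qquad\ka\in\{0,1\}.
\end{equation}
We put $\sn r:=r$ and $\cs r:=1$ for $\ka=0$, and $\sn r:=\sinh r$ and
$\cs r:=\cosh r$ for $\ka=1$. It will be convenient to describe a metric
by its \textit{cometric}, the dual quadratic form, which we view as a
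function on the cotangent bundle. The examples come from a separation
of variables of the classical St\"ackel type.

\begin{lemma}\label{lem:separation}
  Consider a metric on the product of an interval and a manifold $N$,
  with cometric $p_r^2+h_r$ for a family $h_r$ of cometrics on $N$. Let
  $\Phi$ be a function on the interval such that $\Phi'$ has no zeros
  and $\Phi''-4\ka\Phi$ is constant. Then $f=\Phi(r)$ solves
  \eqref{third} if and only if
  \[
  h_r=\frac{A+\Phi(r)B}{\Phi'(r)^2}
  \]
  for quadratic forms $A$ and $B$ on $T^*N$ with Poisson bracket
  $\{A,B\}=0$.
\end{lemma}
\begin{proof}
  Put $H:=p_r^2+h_r$ and let $Y$ be the Hamiltonian vector field of
  $H/2$. The equation says that $Y^2f-4\ka Hf$ is a first integral of
  $Y$. Since $\Phi''-4\ka\Phi$ is constant, we may equivalently require
  this for
  \[
  Y^2f-\Phi''H=-\Phi''h_r-\tfrac12\Phi'\partial_rh_r=-\tfrac12B,
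  \qquad B:=\frac{\partial_r(\Phi'^2h_r)}{\Phi'} .
  \]
  Now $YB=p_r\,\partial_rB+\frac12\{B,h_r\}$, with the bracket taken on
  $T^*N$. This vanishes if and only if $B$ is independent of $r$ and
  commutes with each $h_r$. Integrating with respect to $r$ gives the
  claim.
\end{proof}

For the first family we need some notation. Let $V\to\Sigma$ be a
Euclidean vector bundle of rank $q\geq1$ over a connected manifold. In
an orthogonal local trivialisation we write $(y,v)$ for points of $V$
and $(p,w)$ for the conjugate momenta. We call a function $b$ on $T^*V$
\textit{admissible} if in such trivialisations it is a quadratic form
$b_y(p,v\wedge w)$ in $p$ and the angular momentum $v\wedge w$, with
coefficients depending smoothly on $y$, such that $b\geq0$ and
$b_y(p,0)$ is the cometric of a complete metric on $\Sigma$. A change of
trivialisation rotates $v\wedge w$ and adds a linear function of
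$v\wedge w$ to $p$, so this notion is well defined. Let $H_\ka(v,w)$ be
the cometric of the $q$--dimensional space of constant curvature $-\ka$
in normal coordinates.

\begin{definition}\label{def:types}
  (1) A metric of \textit{bundle type} is a metric on $V$ with cometric
  \[
  H_\ka(v,w)+\frac{b_y(p,v\wedge w)-\ka|v\wedge w|^2}{\cs^2|v|}
  \]
  for an admissible function $b$.

  (2) A metric of \textit{horospherical type} is a metric on $\R\times
  N$ with cometric $p_r^2+e^{-4r}A+e^{-2r}B$. Here $A,B\geq0$ are
  quadratic forms on $T^*N$ such that $\{A,B\}=0$ and $A+B$ is the
  cometric of a complete metric.

  (3) A metric of \textit{warped type} is a metric
  $dr^2+\cosh^2(2r)g_N$ on $\R\times N$, with $g_N$ complete.
\end{definition}

In (1), write $r=|v|$ and $L=v\wedge w$. Off the zero section the
cometric equals
\begin{equation}\label{polar}
  p_r^2+\frac1{\cs^2r}\Bigl(\frac{|L|^2}{\sn^2r}+b\Bigr),
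\end{equation}
so it is positive definite there, and along the zero section it equals
$|w|^2+b_y(p,0)$. The projection to $\Sigma$ and the function $r$ are
both $1$--Lipschitz, so the metric is complete. Since $|L|^2$ commutes
with $p$, with the components of $L$, and with functions of $y$, we have
$\{|L|^2,b\}=0$. Thus Lemma \ref{lem:separation} shows that $\sn^2r$
solves \eqref{third} off the zero section, and by continuity it is a
solution on $V$. In the same way, metrics of the types (2) and (3) are
complete, and for $\ka=1$ they carry the solutions $e^{2r}$ and
$\sinh2r$, respectively.

Let us point out two special cases. If $\Sigma$ is a point, then
$b=\mathcal R(v,w,w,v)$ for an arbitrary algebraic curvature tensor
$\mathcal R$ of non--negative sectional curvature. For $\ka=0$ and $q=2$
this gives the metrics
\[
dr^2+\frac{r^2}{1+\beta r^2}\,d\theta^2,\qquad\beta\geq0,
\]
on $\R^2$. They have curvature $3\beta(1+\beta r^2)^{-2}$, and $r^2$ is
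quadratic along all their geodesics. So Theorem \ref{thm:hadamard} fails
without the assumption on the curvature.

Secondly, let $N$ be a nilpotent Lie group of step at most two, with a
left invariant metric, and let $\mathfrak z$ be a central subspace of
its Lie algebra. Take $A$ and $B$ to be the squared norms of the left
invariant momenta along $\mathfrak z$ and $\mathfrak z^\perp$. Central
momenta commute with all left invariant ones, so $\{A,B\}=0$. Up to
scale, the resulting metrics of horospherical type include all
Damek--Ricci spaces and all rank one symmetric spaces of non--compact
type. This provides the examples used in Theorem \ref{thm:main}.

\subsection{The classification in order three}\label{3.3}
The main step is to pass from an arbitrary solution to one whose level
sets are equidistant.

\begin{lemma}\label{lem:transnormal}
  (1) If $f$ solves \eqref{third}, then so does $G(f):=|\nabla
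  f|^2-4\ka f^2$.

  (2) If \eqref{third} has a non--constant solution, then it has a
  non--constant solution $f$ such that $|\nabla f|^2=4\ka f^2+\alpha
  f+\beta$ for constants $\alpha$ and $\beta$.
\end{lemma}
\begin{proof}
  (1) Along a geodesic, we have $G(f)=u+(\dot f^2-4\ka f^2)$, where
  $u=\om(\dot I_t,I_t)$ by Lemma \ref{lem:curve}. That lemma also gives
  $\dddot I=4\ka\dot I$, whence
  \[
  \ddot u=4\ka u+\om(\ddot I,\dot I),\qquad
  \tfrac d{dt}\om(\ddot I,\dot I)=0 .
  \]
  So $u$ solves the equation. Further, $K:=\ddot f-4\ka f$ is constant
  along the geodesic, so $\dot f^2-4\ka f^2$ differs from $2Kf$ by a
  constant and is a solution as well.

  (2) Here we use the degree argument by which Kaplan and Yorke
  \cite{kaplan-yorke} find idempotents in real algebras. Fix $x_0\in M$,
  let $E_0\neq0$ be the space of solutions vanishing in $x_0$, and
  choose an inner product on it. By (1),
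  $G_0(f):=G(f)-G(f)(x_0)$ defines a quadratic map $E_0\to E_0$. We need
  $f\neq0$ such that $G_0(f)$ is a multiple of $f$. This is clear if
  $\dim E_0=1$ or if $G_0$ has a non--trivial zero. Otherwise
  $G_0/|G_0|$ is an even map from the unit sphere of $E_0$ to itself.
  It has even degree, so it is not homotopic to the antipodal map and
  must have a fixed point.
\end{proof}

\begin{theorem}\label{thm:three}
  Let $M$ be a connected complete Riemannian manifold of dimension
  $n\geq2$.

  (1) For $\ka=0$, equation \eqref{third} has a non--constant solution
  if and only if $M$ is of bundle type with $\ka=0$.

  (2) For $\ka=1$, equation \eqref{third} has a non--constant solution
  if and only if $M$ is of bundle type with $\ka=1$, of horospherical
  type, or of warped type.
\end{theorem}
\begin{proof}
  We have seen that these manifolds carry solutions. Conversely, take
  $f$ as in part (2) of Lemma \ref{lem:transnormal}. We may multiply $f$
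  by a non--zero constant and add a constant to it.

  Suppose that $\ka=0$. If $\alpha\neq0$, we obtain a solution $\rho$
  with $|\nabla\rho|^2=4\rho$. If $\alpha=0$, we may assume that
  $|\nabla f|=1$. Then $f$ is Lipschitz and hence affine along
  geodesics, so $\rho:=f^2$ is such a solution.

  For $\ka=1$ we can arrange that $|\nabla f|^2=4(f^2+\epsilon)$ with
  $\epsilon\in\{1,0,-1\}$. If $\epsilon=1$ we write $f=\sinh2r$. If
  $\epsilon=0$, then $f$ has no zeros, and after a change of sign we
  write $f=e^{2r}$. In both cases $|\nabla r|=1$, so the flow of $\nabla
  r$ identifies $M$ with $\R\times N$, where $N=r^{-1}(0)$ is complete,
  and Lemma \ref{lem:separation} applies. For $\epsilon=1$, positivity
  of $A+B\sinh2r$ for all $r$ forces $B=0$, so $M$ is of warped type.
  For $\epsilon=0$, letting $r\to\pm\infty$ gives $A,B\geq0$, so $M$ is
  of horospherical type. If $\epsilon=-1$, we may assume that $f\geq1$
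  and put $\rho:=(f-1)/2$.

  In all remaining cases we thus have a non--constant solution
  $\rho\geq0$ such that
  \begin{equation}\label{rho}
    |\nabla\rho|^2=4\rho(1+\ka\rho).
  \end{equation}
  Write $\rho=\sn^2r$ with $r\geq0$ and put $\Sigma:=\rho^{-1}(0)$. We
  first show that $M$ is the normal bundle of $\Sigma$. This is a
  special case of the structure theory of transnormal functions in
  \cite{wang}, but here there is a short direct argument.

  Off $\Sigma$ we have $|\nabla r|=1$. So the integral curve of $-\nabla
  r$ through a point is a geodesic which reaches $\Sigma$ after time
  $r$. Hence $\Sigma\neq\emptyset$ and $r=d(\,\cdot\,,\Sigma)$. For
  $x\in\Sigma$, let $S$ be the Hessian of $\rho$ in $x$. Differentiating
  \eqref{rho} twice gives $S^2=2S$, and solving \eqref{third} gives
  \[
  \rho(\exp_x(tv))=\tfrac12\langle Sv,v\rangle\sn^2t\qquad
  \text{for }v\in S_xM .
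  \]
  Consequently $\Sigma=\exp_x(\ker S)$ is a connected totally geodesic
  submanifold of codimension $q\geq1$, and it is complete. For a unit
  normal vector $v$ we get $r(\exp_x(tv))=t$ for all $t>0$, so the
  normal geodesics are the integral curves of $\nabla r$. The
  exponential map of the normal bundle $V\to\Sigma$ is therefore
  bijective. It is a local diffeomorphism near the zero section and
  intertwines the radial flow with the flow of $\nabla r$, so it is a
  diffeomorphism.

  Let $N\subset V$ be the unit sphere bundle. Applying Lemma
  \ref{lem:separation} to $\Phi=\sn^2$ on $(0,\infty)\times N$, we find
  that
  \[
  h_r=\frac1{\cs^2r}\Bigl(\frac{a}{\sn^2r}+b\Bigr),\qquad\{a,b\}=0,
  \]
  for quadratic forms $a$ and $b$ on $T^*N$. As for any metric in Fermi
  coordinates, $r^2h_r$ converges for $r\to0$ to the cometric $|L|^2$ of
  the round fibres of $N$. So $a=|L|^2$. Letting $r\to\infty$ in the
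  inequality $h_r>0$ gives $b\geq0$. On covectors pulled back from
  $\Sigma$, letting $r\to0$ shows that $b$ is the cometric of $\Sigma$.

  If $q=1$, this already shows that $b$ is admissible. For $q\geq2$,
  expand $b$ in powers of $p$ in a local trivialisation. The condition
  $\{|L|^2,b\}=0$ says that the coefficients are first integrals of the
  geodesic flow of $S^{q-1}$, which are polynomial in the momenta of
  degrees $0$, $1$ and $2$. By the classical description of Killing
  tensors on the round sphere, see \cite{takeuchi}, they are polynomials
  of these degrees in $L$. So $b$ is again admissible, and comparing
  with \eqref{polar} we see that $M$ is of bundle type.
\end{proof}

\begin{remark}
  Among the equations considered here, those of order two correspond to
  degenerate choices of the data, such as $A=0$ or $B=0$ in the
  horospherical type. In order three, the manifolds depend on arbitrary
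  functions and in general are not warped products. In higher order,
  $|\nabla f|^2$ leads out of the space of $P$--functions, so the proof
  of Lemma \ref{lem:transnormal} breaks down. We do not know whether a
  complete manifold with a non--constant solution of one of our
  equations must always be, up to scale, one of those in Theorem
  \ref{thm:three}. By Theorem \ref{thm:main}, this is true for universal
  coverings of closed manifolds.
\end{remark}

\end{document}
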